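\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Lr}{\Lambda_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Windows of twelvefold square-triangle tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  In 1992 Baake, Klitzing and Schlottmann constructed twelvefold
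  symmetric square-triangle tilings by the cut-and-project method,
  using windows with fractal boundary.  It has been conjectured that
  such windows are unavoidable.  We prove that the boundary of the
  window always has infinite length.  We also show that the two natural
  stronger forms of the conjecture are false: the boundary can have
  Hausdorff dimension one, and when finitely many windows are allowed
  they can all be polygonal.
\end{abstract}
\maketitle

\section{Introduction}

The best known quasiperiodic tilings, such as those of Penrose and
Ammann--Beenker, are obtained by projecting the points of a lattice that
are selected by polygonal windows.  Tilings by unit squares and unit
equilateral triangles, the standard model for dodecagonal quasicrystals,
appear to be an exception.  Twelvefold symmetric cut-and-project examples
were constructed by Baake, Klitzing and Schlottmann \cite{BKS92}, but
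their windows have fractal boundaries.  So do the windows of the
inflation tilings of Stampfli \cite{St86} and Schlottmann; see
\cite{BaGr13} and also \cite{Co94}.  The following conjecture is recorded
in the Tilings Encyclopedia \cite{TE}, and the phenomenon is described as
unavoidable in \cite{BGM23}.

\begin{conj}\label{conj:fractal}
  The window of a twelvefold symmetric cut-and-project square-triangle
  tiling has a fractal boundary.
\end{conj}

We know of no earlier proof that the window cannot be a polygon.  Our
first result rules out polygons, convex sets and all other windows
bounded by curves of finite total length.

\begin{thm}[Infinite length]\label{thm:length}
  If a twelvefold symmetric square-triangle tiling is a cut-and-project
  tiling with window $W$, then $W$ is $2$-dimensional and its boundary
  has infinite $1$-dimensional Hausdorff measure.
\end{thm}

Conjecture~\ref{conj:fractal} can be read more strongly in two ways.  One
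can ask that the boundary have dimension greater than one, or one can
allow a separate window for each coset of a sublattice, as is done for
the vertices of the Penrose tiling.  Both readings are false.

\begin{thm}[Dimension one]\label{thm:dimension}
  There is a twelvefold symmetric cut-and-project square-triangle tiling
  such that the $\delta$-neighborhood of the boundary of its window has
  area $O(\delta\log(1/\delta))$.  In particular this boundary has
  Hausdorff dimension and box dimension $1$.
\end{thm}

\begin{thm}[Polygonal windows]\label{thm:polygons}
  There is a twelvefold symmetric square-triangle tiling whose vertices
  in each of the $36$ cosets of $(3+\sqrt3)\Z[e^{\pi i/6}]$ in
  $\Z[e^{\pi i/6}]$ are selected by a window that is a finite union of
  polygons.
\end{thm}

All three proofs use the splitting of the edges into two colors, which
places the tiling in a product of two triangular lattices as in Levitt
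and McCammond \cite{LeMc12}, and the irrotational property of Oxborrow
and Henley \cite{OxHe93}.  Rearrangements caused by moving a window have
long been studied, for instance by Levitov \cite{Le88}.  Here we sort
them by the direction of the boundary that causes them, and show that if
the perimeter is finite then each class contributes a half-integer to a
certain trace.  Symmetry would force one class to contribute $2/3$.  The
constructions also rely on the hives of Knutson and Tao \cite{KnTa99} and
on an integrality theorem of Karzanov \cite{Ka04}.

Sections~\ref{sec:tilings} and~\ref{sec:windows} set up tilings and
windows, and Section~\ref{sec:jumps} proves Theorem~\ref{thm:length}.
Sections~\ref{sec:hives}, \ref{sec:tracks} and~\ref{sec:guides} develop a
symmetric local procedure that turns coarse labeled tilings into
square-triangle tilings.  Section~\ref{sec:examples} applies it to prove
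the other two theorems, and Section~\ref{sec:questions} lists what remains
open.

\section{Tilings}\label{sec:tilings}

We start with coordinates and with the closed $1$-form that every
square-triangle tiling carries.  Background can be found in
\cite{BaGr13}.

\begin{defn}[Coordinates]
  Let $\zeta=e^{\pi i/6}$ and $\Lambda=\Z[\zeta]$.  Then $\Lambda$ is the
  direct sum of the \emph{blue lattice} $\Lb=\Z[\zeta^2]$ and the
  \emph{red lattice} $\Lr=\zeta\Lb$, and we write
  $\lambda=b(\lambda)+r(\lambda)$ accordingly.  The map
  $\lambda^\star=b(\lambda)-r(\lambda)$ is the ring automorphism with
  $\zeta^\star=-\zeta$.  It commutes with complex conjugation and sends
  $\sqrt3$ to $-\sqrt3$.  The set $\cL=\{(\lambda,\lambda^\star)\}$ is a
  lattice in $\C^2$ with dense image in each factor.  We put
  $\cO=\Z[\sqrt3]$, so that $\Lambda=\cO\oplus\zeta\cO$, and
  $\eps=2+\sqrt3$, a unit with $\eps^\star=\eps^{-1}$.

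  Let $\ip zw$ be the Euclidean inner product and let
  $[z,w]=\frac2{\sqrt3}\ip zw$.  The lattices $\Lb$ and $\Lr$ are dual
  under this second pairing.  Finally, define
  \[
    n(\lambda)=[b(\lambda),r(\lambda)],\qquad
    q(\lambda)=\frac{\ip\lambda{\lambda^\star}}{2\sqrt3}
      +\frac{n(\lambda)}2,\qquad
    \Pi(u,v)=\frac{\ip{u^\star+v^\star}{v-u}}{2\sqrt3}.
  \]
  The integer $n(\lambda)$ is the coefficient of $\sqrt3$ in
  $|\lambda|^2$.  Hence $n(\zeta\lambda)=n(\lambda)$, the numbers
  $n(\eps\lambda)$ and $n(\lambda)$ have the same parity, and
  $n((3+\sqrt3)\lambda)$ is even.
\end{defn}

\begin{defn}[Square-triangle tilings]
  A \emph{square-triangle tiling} is an edge-to-edge tiling of $\C$ by
  unit squares and unit equilateral triangles.  After an isometry its
  vertices lie in $\Lambda$ and its edge vectors are powers of $\zeta$,
  and we always assume this.  An edge is \emph{blue} or \emph{red}
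  according to the lattice containing its vector.  The tiling is
  \emph{twelvefold symmetric} if every finite patch, rotated by $\zeta$,
  has a translate in the tiling.
\end{defn}

Two vertices are adjacent iff they are one unit apart
\cite[Lemma~2.2]{Zu26}.  A unit square or triangle whose corners are all
vertices is therefore a tile.  In particular, a set that agrees on each
bounded region with the vertex set of some square-triangle tiling is
itself such a vertex set.

\begin{defn}[Heights and flux]
  The \emph{height function} $y_T\colon\C\to\C$ of a square-triangle
  tiling $T$ sends each vertex $\lambda$ to $\lambda^\star$ and is affine
  on each tile.  Its derivative is $\pm\mathrm{Id}$ on a triangle and a
  reflection on a square.  These matrices are symmetric, so the
  continuous form $\alpha_T=\frac1{\sqrt3}\ip{y_T(x)}{dx}$ is closed.
  This is the irrotational property of \cite{OxHe93}.  The \emph{flux}
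  from a vertex $u$ to a vertex $v$ is $\int_u^v\alpha_T-\Pi(u,v)$.  It
  is unchanged by translations and negated by the rotation $\zeta$.
\end{defn}

The integrals of $\alpha_T$ are determined modulo $\Z$ by their endpoints.

\begin{lem}[Integrality]\label{lem:integral}
  For vertices $u$ and $v$ of $T$ we have
  \[
    \int_u^v\alpha_T=q(v)-q(u)-\sum[e,r],
  \]
  where the sum is over the blue edges of an edge path from $u$ to $v$,
  $e$ is the edge vector and $r$ is the red coordinate of its endpoints.
  In particular $\int_u^v\alpha_T\equiv q(v)-q(u)$ modulo $\Z$.
\end{lem}

\begin{proof}
  Consider one edge from $b+r$ to $b+r+e$.  If it is blue, then
  $\sqrt3\int\alpha_T=\ip{b-r}e+\frac12$ while $\sqrt3q$ increases by
  $\ip{b+r}e+\frac12$.  If it is red, both quantities equal
  $\ip{b-r}e-\frac12$.
\end{proof}

\begin{lem}[Phases]\label{lem:phases}
  For $\theta\in\C$ let
  $s_\theta(\lambda)=q(\lambda)-\frac1{\sqrt3}\ip\theta\lambda$.  Then,
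  modulo $\Z$,
  \[
    s_\theta(v)-s_\theta(u)\equiv
    \tfrac12n(v-u)+\Pi(u,v)-\tfrac1{\sqrt3}\ip\theta{v-u}.
  \]
  This class is unchanged when $(\theta,u,v)$ is replaced by
  $(\theta+\mu^\star,u+\mu,v+\mu)$ with $\mu\in\Lambda$, and it is negated
  when $(\theta,u,v)$ is replaced by $(-\zeta\theta,\zeta u,\zeta v)$.
\end{lem}

\begin{proof}
  Expanding gives
  $q(v)-q(u)-\Pi(u,v)-\frac12n(v-u)=[b(v)-b(u),r(u)]$, which is an
  integer.  The remaining assertions can be read off from the formula.
\end{proof}

\section{Windows}\label{sec:windows}

The definition of a cut-and-project tiling allows any lattice.  In this
section we check that twelvefold symmetry leaves only one choice.

\begin{defn}[Cut-and-project tilings]
  Let $\mathcal M$ be a lattice in $\C\times\R^m$ that projects
  injectively to $\C$ and densely to $\R^m$.  A \emph{window} is a compact
  set $W\subset\R^m$ that is the closure of its interior.  A tiling is a
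  \emph{cut-and-project tiling} with window $W$ if its vertex set $V$
  satisfies, up to translation,
  \[
    \{x:(x,z)\in\mathcal M,\ z\in\operatorname{int}W\}\subset V\subset
    \{x:(x,z)\in\mathcal M,\ z\in W\}.
  \]
  We call $z$ the \emph{internal coordinate} of $x$.  For $W\subset\C$ and
  $\theta\in\C$ we write
  $V_\theta(W)=\{\lambda\in\Lambda:\lambda^\star-\theta\in W\}$.
\end{defn}

\begin{lem}[Normal form]\label{lem:normal}
  Let $T$ be a twelvefold symmetric cut-and-project square-triangle
  tiling.  Then $m=2$, and $W$ has an affine image $W'\subset\C$ with
  $\zeta W'=W'$ such that, if $\partial W$ has zero area, $V_\theta(W')$
  is the vertex set of a square-triangle tiling for almost every $\theta$.
\end{lem}

\begin{proof}
  Translate so that $0\in V$.  By symmetry every power of $\zeta$ is an
  edge vector, so $V$ generates $\Lambda$.  On the other hand, $V-V$
  contains every point whose internal coordinate is small, and a dense
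  subgroup of $\R^m$ is generated by its small elements.  Thus
  $\mathcal M$ projects onto $\Lambda$, it has rank $4$, and $m=2$.

  Since $\cL$ is a lattice, the internal coordinate of $\lambda$ is
  $A\lambda+A'\lambda^\star$ for real linear maps $A$ and $A'$.  Since
  $\mathcal M$ is a lattice, $A'$ is invertible, and we may assume that it
  is the identity.  Now $d^\star+Ad$ is bounded on the relatively dense
  set $V-V$, and this set is invariant under $\zeta$.  Comparing $d$ with
  $\zeta d$ shows that $\zeta Ad+A\zeta d$ is bounded, so
  $A\zeta=-\zeta A$.  Writing $Az=a_1z+a_2\bar z$ gives $a_1=a_2=0$.
  Hence $\mathcal M=\cL$.

  For each $j$ there is a $\mu_j\in V$ such that $\zeta\lambda+\mu_j\in V$
  for all $\lambda\in V$ with $|\lambda|\le j$.  Let $t$ be a limit point
  of the $\mu_j^\star$.  Since $V^\star$ is dense in $W$, we get
  $-\zeta W+t\subset W$.  An isometry of a compact set into itself is
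  onto, so $W$ is invariant under a rotation of order $12$.  Let
  $W'=W-\theta_0$, where $\theta_0$ is its center.

  If $\partial W$ has zero area, then for almost every $\theta$ no
  $\lambda^\star-\theta$ lies on $\partial W'$.  On any bounded region
  $V_\theta(W')$ then agrees with $V+\mu$ as soon as $\theta_0+\mu^\star$
  is close enough to $\theta$.  So it is the vertex set of a tiling.
\end{proof}

\section{Jumps}\label{sec:jumps}

We now measure how a tiling changes as $\theta$ moves.  The tool is the
structure theory of sets of finite perimeter, for which we refer to
\cite[Chapters~2 and~3]{AFP00}.  We write $\cH^1$ for $1$-dimensional
Hausdorff measure.

\begin{rem}[Finite perimeter]\label{rem:perimeter}
  A bounded Borel set $E\subset\C$ has \emph{finite perimeter} if the
  derivative of $\one_E$ is a finite measure.  This holds when
  $\cH^1(\partial E)<\infty$, and it is preserved by finite unions,
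  intersections and differences.  By theorems of De Giorgi and Federer,
  the derivative is then $\nu\,\cH^1$ restricted to a countably
  rectifiable set of finite length, the \emph{reduced boundary}, where
  $\nu$ is a unit normal.  At each point of the reduced boundary the
  blow-ups of $E$ converge to the half-plane with inner normal $\nu$, and
  at $\cH^1$-almost every other point $E$ has density $0$ or $1$.  Two
  countably rectifiable sets have the same normal line at $\cH^1$-almost
  every common point.  Finally, on such a set $J$ the coarea formula
  reads
  \[
    \int_Jg\,|\ip\nu1|\,d\cH^1
    =\int_\R\ \sum_{\theta\in J\cap(\R+it)}g(\theta)\,dt.
  \]
\end{rem}

Through Proposition~\ref{prop:half}, $W\subset\C$ is a bounded set of
finite perimeter with reduced boundary $\Sigma$, and for almost every
$\theta$ the set $V_\theta(W)$ is the vertex set of a square-triangle
tiling, with height function $y_\theta$.  Note that $y_\theta(x)-\theta$
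is bounded, and is $\cL$-periodic as a function of $(x,\theta)$.

\begin{defn}[Jumps]
  Let $J=\bigcup_\lambda(\lambda^\star-\Sigma)$.  A point $\theta\in J$ is
  \emph{regular} if there is a line $\ell(\theta)$ through the origin such
  that each $\lambda^\star-\theta$ is either a point where $W$ has density
  $0$ or $1$, or a point of $\Sigma$ with normal line $\ell(\theta)$.  By
  Remark~\ref{rem:perimeter}, $\cH^1$-almost every point of $J$ is
  regular.

  Choose a unit vector $\nu\in\ell(\theta)$.  Each function
  $\theta'\mapsto\one_W(\lambda^\star-\theta')$ has an approximate limit
  at $\theta$ from the side of $\nu$ and another from the side of $-\nu$.
  These limits define two sets $V_\theta^\pm$.  On a bounded region only
  finitely many $\lambda$ are relevant, so $V_\theta^\pm$ agrees there
  with $V_{\theta'}(W)$ for a set of $\theta'$ of positive measure.  Thus
  $V_\theta^\pm$ are vertex sets of tilings, with height functions
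  $y_\theta^\pm$ and forms $\alpha_\theta^\pm$.  The \emph{jump} is
  $\Delta y_\theta=y_\theta^+-y_\theta^-$.  It is bounded, and it vanishes
  at $x$ unless some $\lambda$ within distance $2$ of $x$ has
  $\lambda^\star-\theta\in\Sigma$.
\end{defn}

\begin{defn}[Mean jumps]
  For a Borel set $A$ of lines through the origin and $e,e'\in\C$,
  consider the signed measure
  \[
    \one_A(\ell(\theta))\,\ip{\Delta y_\theta(x)}e\,\ip\nu{e'}\,
    dx\,d\cH^1(\theta)
  \]
  on $\C\times J\subset\C^2$, where $dx$ is area.  It does not depend on
  the choice of $\nu$, it is $\cL$-periodic, and it is locally finite
  because $\Sigma$ has finite length.  Its mass per unit volume is denoted
  $M^A(e,e')$.  This is a real bilinear form, additive in $A$.
\end{defn}

\begin{lem}[Total jump]\label{lem:total}
  If $A$ is the set of all lines, then $M^A(e,e')=\ip e{e'}$.
\end{lem}

\begin{proof}
  Fix $x$.  On a bounded set of $\theta$ the function $y_\theta(x)$ takes
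  finitely many values, each on a Boolean combination of finitely many
  sets $\lambda^\star-W$.  By Remark~\ref{rem:perimeter} its derivative in
  $\theta$ is $\Delta y_\theta(x)\otimes\nu\,\cH^1$ restricted to $J$.
  The measure defining $M^A(e,e')$ is therefore the derivative of
  $\ip{y_\theta(x)}e$ in the $\theta$-direction $e'$.  This function
  differs from $\ip\theta e$ by a periodic function, whose derivative has
  mean zero.
\end{proof}

The heart of the proof is that every part of this total is quantized.

\begin{prop}[Half-integers]\label{prop:half}
  For every $A$, the numbers $M^A(1,1)$ and $M^A(i,i)$ lie in
  $\frac12\Z$.
\end{prop}

\begin{proof}
  Rotating all the tilings by $i$ replaces $W$ by $-iW$, rotates $A$, and
  exchanges the two numbers, so it suffices to treat $M^A(1,1)$.  Choose
  $\nu$ with $\ip\nu1\ge0$.  Taking imaginary parts maps $\cL$ onto the
  lattice $\cL_1=\{(c/2,-c^\star/2):c\in\cO\}$ in $\R^2$.  The kernel is
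  $\cL_0=\{(a,a^\star):a\in\cO\}$, a lattice of covolume $2\sqrt3$ in
  $\R^2$.  By the coarea formula, for almost every $t$ all points of
  $J\cap(\R+it)$ are regular with $\ip\nu1>0$, and each of the lines
  $\R+i(\im\lambda^\star-t)$ meets $\Sigma$ in a finite set.  For such $t$
  and any real $s$, put
  \[
    I(s,t)=\sum_\theta\int_{\R+is}(\alpha_\theta^+-\alpha_\theta^-),
  \]
  where $\theta$ runs over the points of $J\cap(\R+it)$ with
  $\ell(\theta)\in A$, taken modulo $\cO$.

  To see that this makes sense, fix $K>|s|+10$ and consider the pairs
  $(\lambda,\theta)$ with $|\im\lambda|\le K$, $\im\theta=t$ and
  $\lambda^\star-\theta\in\Sigma$.  Both $\im\lambda$ and
  $\im\lambda^\star$ are bounded, so $\lambda$ lies in one of finitely
  many cosets of $\cO$, and each $\lambda$ allows finitely many $\theta$.
  The pairs thus form finitely many $\cL_0$-orbits.  Since $\cL_0$ acts
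  freely on the second coordinate, each $\theta$ occurs in only finitely
  many pairs.  Hence only finitely many terms of the sum are nonzero, and
  in the strip $|\im x|\le K-2$ each pair of tilings agrees outside a
  bounded set.

  This has two consequences.  First, each integral can be replaced by an
  integral between two common vertices, one far to the left and one far to
  the right.  So $I(s,t)$ is an integer by Lemma~\ref{lem:integral}.
  Second, the forms are closed and $K$ is arbitrary, so $I(s,t)$ does not
  depend on $s$.  But $I$ is $\cL_1$-periodic.  It is therefore a
  measurable function of $t$ that is invariant under the dense group
  $\frac12\cO$, and so it equals one integer $I$ almost everywhere.

  By the coarea formula and Fubini's theorem, $M^A(1,1)$ is the average
  over $(s,t)$ of the mass per unit area of the slice over
  $(\R+is)\times(\R+it)$.  That slice has mass $\sqrt3\,I(s,t)$ on a
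  fundamental domain for $\cL_0$.  Thus $M^A(1,1)=I/2$.
\end{proof}

Only a threefold rotation is needed to reach a contradiction.

\begin{thm}[Infinite perimeter]\label{thm:perimeter}
  Let $W\subset\C$ be a bounded Borel set with $\zeta^4W=W$.  If
  $V_\theta(W)$ is the vertex set of a square-triangle tiling for almost
  every $\theta$, then $W$ does not have finite perimeter.
\end{thm}

\begin{proof}
  Suppose it does, and let $\omega=\zeta^4=\omega^\star$.  Then
  $y_{\omega\theta}(\omega x)=\omega y_\theta(x)$, so
  $M^{\omega A}(\omega e,\omega e')=M^A(e,e')$.  In particular
  $M^{\omega A}$ and $M^A$ have the same trace.  Let $A$ be the set of
  lines with angle in $[0,\frac\pi3)$.  The sets $A$, $\omega A$ and
  $\omega^2A$ partition the set of all lines, so $3\tr M^A=2$ by
  Lemma~\ref{lem:total}.  But $\tr M^A=M^A(1,1)+M^A(i,i)$ lies in
  $\frac12\Z$ by Proposition~\ref{prop:half}.
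\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
  By Lemma~\ref{lem:normal} the window is $2$-dimensional.  If its
  boundary had finite length, then it would have zero area and $W'$ would
  have finite perimeter, contrary to Theorem~\ref{thm:perimeter}.
\end{proof}

\section{Hives}\label{sec:hives}

The rest of the article is about constructing tilings, and for this it is
convenient to encode them by convex functions.  From now on gradients,
subdifferentials and the Legendre transform
$f^\vee(w)=\sup_z([z,w]-f(z))$ are taken with respect to $[\,,]$.  The
function $Q(z)=\frac12[z,z]$ has $\nabla Q(z)=z$ and $Q^\vee=Q$.

\begin{defn}[Hives]
  Each of $\Lb$ and $\Lr$ is the vertex set of a tiling by unit triangles.
  The \emph{slack} of a function at an edge of this tiling is the sum of
  its values at the two vertices opposite the edge minus the sum of its
  values at the endpoints.  A \emph{hive} is a function on the vertices
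  with no negative slack.  We identify it with its piecewise affine
  extension, which is convex.  An \emph{integer hive} is one with integer
  values at the vertices.  Hives defined on the whole plane are assumed to
  grow faster than linearly.
\end{defn}

The following correspondence is known in several forms; see
\cite{KTW04,Pu08} and \cite[Section~4]{Zu26}.  We say that the points of
$z+\partial\varphi(z)$ lie \emph{over} $z$.

\begin{lem}[Hives and tilings]\label{lem:hives}
  If $\varphi$ is an integer hive on $\Lb$, then $\varphi^\vee$ is an
  integer hive on $\Lr$, and the points $b+r$ with $b\in\Lb$ and
  $r\in\Lr\cap\partial\varphi(b)$ are the vertices of a square-triangle
  tiling $T(\varphi)$.  The tiles over $z$ depend only on the increments
  of $\varphi$ near $z$.  The edges where $\varphi$ and $\varphi^\vee$
  have positive slack are the blue and red projections of the squares.
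  For vertices $u,v$ and for $\beta\in\Lb$, $\gamma\in\Lr$ we have
  \begin{gather*}
    \varphi(b(v))-\varphi(b(u))=q(v)-q(u)-\int_u^v\alpha_{T(\varphi)},\\
    T(\varphi)+\beta+\gamma=T\bigl(\varphi(z-\beta)+[z-\beta,\gamma]\bigr),
    \qquad \zeta T(\varphi)=T\bigl(\varphi^\vee(\zeta^{-1}z)\bigr).
  \end{gather*}
\end{lem}

\begin{proof}
  For any closed proper convex function, $(z,w)\mapsto z+w$ is a
  homeomorphism from the graph of the subdifferential to the plane, and
  $z$ is a $1$-Lipschitz function of $z+w$ (Minty's theorem).  The
  gradient of $\varphi$ on a triangle lies in the dual lattice $\Lr$, and
  across an edge of slack $j$ it changes by $j$ times the unit normal.  So
  over a triangle lies a unit triangle, and over an edge lies a row of $j$
  unit squares.  Over a vertex $b$ lies a translate of the possibly
  degenerate polygon $\partial\varphi(b)$, which is a union of cells of
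  the red triangulation and on which $\varphi^\vee$ is affine.  This gives
  the tiling and the assertions about $\varphi^\vee$ and slacks.  Along a
  blue edge $e$ with red coordinate $r$ the hive increases by $[e,r]$, so
  the first formula is Lemma~\ref{lem:integral}.  The other two follow by
  transforming the graph.
\end{proof}

Real hives are much easier to interpolate than integer hives.  The next
result, proved in \cite{Ka04} in the equivalent language of concave
cocirculations, lets us pass from one to the other.

\begin{thm}[Karzanov]\label{thm:karzanov}
  Let $\varphi$ be a hive on a convex polygon $H$ that is a union of unit
  triangles of the lattice.  There is an integer hive on $H$ that has the
  same increments as $\varphi$ on every triangle where all three
  increments of $\varphi$ are integers.
\end{thm}

\begin{defn}[Round functions]
  A smooth function $f$ is \emph{round} if at each point the derivative
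  $D\nabla f$ is within $\kappa/20$ of $\kappa\,\mathrm{Id}$ in operator
  norm, for some $\kappa\in[1/\sqrt3,\sqrt3]$ depending on the point.  A
  slack of $f$ is an average of $[e_1,(D\nabla f)e_2]$ for unit vectors
  $e_1,e_2$ at angle $\frac\pi3$.  So a round function has slacks at least
  $\frac14$, and if $6f$ is round then $f^\vee$ has slacks at least
  $\frac32$.
\end{defn}

\begin{rem}[Stability]\label{rem:stability}
  Suppose that $D\nabla f$ lies between two positive multiples of the
  identity, and that $\varphi$ is convex with $|\varphi-f|\le C$.  Then
  $|\varphi^\vee-f^\vee|\le C$.  Comparing difference quotients over unit
  steps shows that $\partial\varphi(z)$ is within a bounded distance of
  $\nabla f(z)$.  Hence the supremum defining $\varphi^\vee(w)$ is
  attained within a bounded distance of $\nabla f^\vee(w)$.  These bounds
  depend only on $C$ and the two multiples.  Since a local maximum of a
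  concave function is global, any convex function that agrees with
  $\varphi$ near the maximizing point has the same transform at $w$.
\end{rem}

Rotation by $\zeta$ exchanges the colors, while our constructions will
favor one of them.  We therefore need a pair of tilings that can be built
in the same way and are rotations of each other.

\begin{defn}[Germs]
  Let $\Phi_b$ and $\Phi_r$ be the integer hives given by $|z|^2$ on $\Lb$
  and $\Lr$.  Put $\varphi^+(z)=36\Phi_b(z/6)$ and
  $\varphi^-(z)=(\varphi^+)^\vee(\zeta^{-1}z)$.  The \emph{germs} are the
  tilings $P^\pm=T(\varphi^\pm)$.  They have a vertex at $0$, they are
  exchanged by $\zeta$, and $\varphi^\pm(0)=0$.
\end{defn}

\begin{lem}[Splitting the germs]\label{lem:germs}
  We have $\varphi^\pm=6(c^\pm)^\vee$, where $c^\pm$ are the hives on
  $\Lr$ given by $c^+(r)=2|r|^2-2+2\cdot\one_Y(r)$, with $Y=\sqrt3\Lb$,
  and $c^-(r)=6|r|^2$.
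\end{lem}

\begin{proof}
  Completing the square gives
  $\Phi_b^\vee(r)=\frac13|r|^2-\operatorname{dist}(r/\sqrt3,\Lb)^2$ for
  $r\in\Lr$.  The squared distance is $0$ on $Y$ and $\frac13$ otherwise.
  Thus $(\varphi^+/6)^\vee=6\Phi_b^\vee=c^+$.  Similarly
  $\varphi^-(z)=36\Phi_r^\vee(z/6)=6(6\Phi_r)^\vee(z)$.
\end{proof}

\section{Tracks}\label{sec:tracks}

In this section we join two distant germs by a tiling that has a
prescribed flux and can be deformed everywhere.  The construction depends
on a large radius $\rho$.  A constant is called \emph{absolute} if it
depends on none of the data.

\begin{defn}[Models]
  Let $U^+(z)=\kappa(|z|)Q(z)$, where $\kappa$ is smooth, equals $\sqrt3$
  on $[0,\rho]$, and then decreases to $1$ so slowly as a function of
  $\log|z|$ that $D\nabla U^+$ stays within $\kappa/100$ of
  $\kappa\,\mathrm{Id}$.  Let $U^-=(U^+)^\vee$.  For $|z|\le\rho$ we have
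  $U^+=|z|^2$ and $U^-=\frac13|z|^2$, and both functions equal $Q$ outside
  a larger disc.  Given finitely many widely separated points $x$, each
  with a sign $\sigma(x)$, their \emph{model} is the round function
  \[
    m(z)=Q(z)+\sum_x(U^{\sigma(x)}-Q)(z-x/2).
  \]
  The map $\nabla m$ preserves each of the discs where $m\ne Q$, and
  $m^\vee$ is the model with all signs reversed.
\end{defn}

\begin{defn}[Supple hives]
  An integer hive $\varphi$ is \emph{$L$-supple} if for every edge $a$ of
  its lattice there is an integer hive that has positive slack at $a$,
  differs from $\varphi$ by at most $L$, and agrees with $\varphi$ outside
  the disc of radius $L$ about the midpoint of $a$.
\end{defn}

\begin{prop}[Tracks]\label{prop:tracks}
  There is an absolute constant $L$ with the following property.  Let
  $v_0\in\Lambda$ be nonzero, let $k\in\frac12n(v_0)+\Z$, and let
  $\sigma,\sigma'$ be signs.  There is a constant $K$, depending only on
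  $v_0$ and $k$, such that for all large $\rho$ and then all large $N$,
  with $v=\eps^Nv_0$, there is an integer hive $\varphi$ on $\Lb$ with
  $\varphi(0)=0$ for which:
  \begin{enumerate}
  \item $T(\varphi)$ agrees with $P^\sigma$ and with $v+P^{\sigma'}$
    within distance $\rho/4$ of $0$ and $v$ respectively, and its flux
    from $0$ to $v$ is $k$;
  \item $|\varphi-m|\le K$, where $m$ is the model of $0$ and $v$ with the
    signs $\sigma$ and $\sigma'$;
  \item $\varphi$ and $\varphi^\vee$ are $L$-supple.
  \end{enumerate}
\end{prop}

\begin{proof}
  We build a smooth approximation, split it into six pieces, and round the
  Legendre transform of each piece.  Fix a smooth function
  $\chi\colon\C\to[0,1]$ that is $1$ for $|z|\le\frac12$ and $0$ for
  $|z|\ge1$.

  Write $v=b+r$ and let $h=\frac12[b,r]-k$, an integer.  By
  Lemma~\ref{lem:hives} the flux condition says that $\varphi(b)=h$.  The
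  function
  \[
    A(z)=h+[z-b,r]+Q(z-b)-Q(z)=-k-\tfrac12[b,v^\star]-[z-b,v^\star]
  \]
  is affine.  Since $|v||v^\star|$ does not depend on $N$, it is bounded
  for $|z-b|\le|v|$ in terms of $v_0$ and $k$ alone.  Put
  \[
    f(z)=U^\sigma(z)+(U^{\sigma'}-Q)(z-b)
      +\chi\bigl(4(z-b)/|v|\bigr)A(z).
  \]
  The last term is bounded and its second derivatives tend to $0$ as $N$
  grows.  Also $b-v/2=v^\star/2$ tends to $0$.  So for large $N$ the
  function $f$ is round and $|f-m|$ is bounded in terms of $v_0$ and $k$.
  Within distance $\rho$ of $b$ we have
  $f(z)=h+[z-b,r]+U^{\sigma'}(z-b)$.

  Write $r=r_1+\dots+r_6$ and $h=h_1+\dots+h_6$ with $r_i\in\Lr$ and
  $h_i\in\Z$, so that $r_i-r/6$ and $h_i-h/6$ are absolutely bounded.  Let
  $t^+=2$ and $t^-=0$, and define
  \[
    f_i(z)=\tfrac16f(z)+t^\sigma\chi\Bigl(\frac z\rho\Bigr)
    +\chi\Bigl(\frac{z-b}\rho\Bigr)
     \bigl(t^{\sigma'}+h_i-\tfrac h6+[z-b,r_i-\tfrac r6]\bigr).
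  \]
  The added terms have second derivatives $O(1/\rho)$, so each $6f_i$ is
  round, and $|\sum f_i-f|\le12$.  Let $g_i=f_i^\vee$.  The disc of radius
  $\rho/2$ about $b$ is mapped by $\nabla f_i$ to a disc about $r_i$, on
  which
  \[
    g_i(w)=[b,w]-h_i+\begin{cases}
      2|w-r_i|^2-2&\text{if }\sigma'=+,\\
      6|w-r_i|^2&\text{if }\sigma'=-.\end{cases}
  \]
  The same holds at the other end, with $b$, $r_i$ and $h_i$ replaced by
  $0$.  For each end with sign $+$, take the points of $r_i+Y$ (or of $Y$)
  that lie more than $2$ units inside this disc, and let $Y_i$ be the set
  of all these points.  Define
  \[
    c_i=\lfloor g_i\rfloor+2\cdot\one_{Y_i}\ \text{ on }\Lr,
    \qquad \varphi=c_1^\vee+\dots+c_6^\vee.
  \]
  Rounding down changes a slack by less than $2$, so it turns any function
  with slacks at least $1$ into an integer hive.  Adding $2$ at a point of
  $Y_i$ lowers only the slacks of the six edges at that point.  These were
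  equal to $2$, and no two points of $Y_i$ are adjacent.  So $c_i$ is an
  integer hive, and it remains one if points are deleted from $Y_i$.

  By Remark~\ref{rem:stability}, $\varphi$ is an integer hive with
  $|\varphi-f|\le C_0$ for an absolute $C_0$, which gives (2).  The same
  remark and Lemma~\ref{lem:germs} show that
  $\varphi(z)=\varphi^{\sigma'}(z-b)+[z-b,r]+h$ for $|z-b|\le\rho/3$, and
  that $\varphi=\varphi^\sigma$ for $|z|\le\rho/3$.  This gives (1).

  For (3), fix a point $z_0$, put $w_i=\nabla f_i(z_0)$, and let $L_1$ be
  a large absolute constant.  Delete from each $Y_i$ the points within
  $2L_1$ of $w_i$, and call the resulting hives $c_i^\circ$ and
  $\varphi^\circ$.  We still have $|\varphi^\circ-f|\le C_0$.  The
  alternating sum of a function over the corners of a lattice rhombus of
  side $j$ is the sum of $j^2$ slacks at parallel edges.  For
  $\varphi^\circ$ it is at least $j^2/4-4C_0$.  So $T(\varphi^\circ)$ has
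  squares in all three directions whose blue and red coordinates are
  within an absolute distance, independent of $L_1$, of $z_0$ and
  $\nabla f(z_0)$.

  It suffices to translate these squares by an arbitrary absolutely
  bounded vector $\beta+\gamma$ with $\beta\in\Lb$ and $\gamma\in\Lr$.
  Let $\gamma_1=\gamma$ and $\gamma_i=0$ for $i>1$, and put
  $\tilde g_i(w)=g_i(w-\gamma_i)+[\beta,w]+a_i$, where the integer $a_i$
  is chosen so that $|\tilde g_i(w_i)-g_i(w_i)|\le1$.  The gradient of
  $\tilde g_i-g_i$ is absolutely bounded.  Hence the slacks of
  \[
    g_i'(w)=g_i(w)+\chi\bigl((w-w_i)/L_1\bigr)(\tilde g_i(w)-g_i(w))
  \]
  are at least $\frac32-O(1/L_1)\ge1$.  Replacing $g_i$ by $g_i'$ in the
  definition of $c_i^\circ$ gives integer hives $c_i'$, and we let
  $\varphi'=\sum(c_i')^\vee$.  Within $L_1/3$ of $w_i$ we have
  $c_i'(w)=c_i^\circ(w-\gamma_i)+[\beta,w]+a_i$.  By
  Remark~\ref{rem:stability}, on any disc of absolute radius about $z_0$
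  and for $L_1$ large enough,
  \[
    \varphi'(z)=\varphi^\circ(z-\beta)+[z-\beta,\gamma]-\textstyle\sum a_i.
  \]
  So the squares have been translated by $\beta+\gamma$.  By the same
  remark $\varphi'-\varphi$ and $(\varphi')^\vee-\varphi^\vee$ are
  absolutely bounded, and are supported within an absolute distance of
  $z_0$ and $\nabla f(z_0)$ respectively.  Choosing $\beta$ puts a square
  over any given blue edge near $z_0$, and choosing $\gamma$ makes any
  given red edge near $\nabla f(z_0)$ the projection of a square.  Since
  $\nabla f$ is onto, this proves (3).
\end{proof}

We call $T(\varphi)$ a \emph{track}.  By Lemma~\ref{lem:hives}, rotating a
track by $\zeta$ gives a tiling satisfying (1), (2) and (3) for
$\zeta v_0$, the flux $-k$ and the opposite signs, with the same constants.

\section{Guides}\label{sec:guides}

We now lay tracks along the edges of a coarse tiling and fill in its
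faces.  The only obstruction is the one imposed by the closed form
$\alpha_T$.

\begin{defn}[Guides]
  A \emph{guide} is a face-to-face tiling of $\C$ by convex polygons with
  vertices in $\Lambda$, decorated as follows.  Every vertex, edge and
  face has a \emph{frame} in $\Z/12$.  Every oriented edge has a
  \emph{label} $k(u,v)=-k(v,u)$ in $\frac12n(v-u)+\Z$, and the numbers
  $k(u,v)+\Pi(u,v)$ add up to zero around each face.  The \emph{sign} of a
  vertex is $+$ if its frame is even and $-$ otherwise.  A \emph{decorated}
  edge or face is one taken with the frames and labels of all of its cells.

  Let $\Gamma$ be the group generated by $\zeta$ and the translations by
  $\Lambda$.  It acts on guides: translations preserve the decorations,
  while $\zeta$ negates labels and adds $1$ to frames.  Because of the
  frames it acts freely on decorated edges and faces.  Multiplying a guide
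  by $\eps$, with the same decorations, gives another guide.
\end{defn}

\begin{thm}[Realizing guides]\label{thm:guides}
  Let $\cF$ be a finite union of $\Gamma$-orbits of decorated faces.
  There is an $N$, and a square-triangle tiling $T(G)$ for each guide $G$
  with faces in $\cF$, such that $T(G+\mu)=T(G)+\eps^N\mu$ and
  $T(\zeta G)=\zeta T(G)$, and such that for each face $F$ the tiles
  meeting $\eps^NF$ depend only on the decorated face $F$.
\end{thm}

\begin{proof}
  We choose a width $w$, then $\rho$, then $N$, each sufficiently large.
  Multiply everything by $\eps^N$.  In each orbit of decorated edges pick
  one with an endpoint at $0$ and give it a track with the prescribed
  signs and with flux equal to its label.  Moving these by $\Gamma$
  assigns a tiling $T_e=T(\varphi_e)$ to every decorated edge $e$.

  We claim that each face $F$ can be covered by a patch that agrees with
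  $T_e$ along $e$, for every edge $e$ of $F$.  Given this, choose one
  patch in each orbit, discard the tiles that miss $F$, and move the
  patches by $\Gamma$.  The faces meeting a given tile are connected
  through edges meeting that tile, so a tile of one patch belongs to the
  patch of every face that it meets.  Thus the patches fit together to
  form $T(G)$.

  To prove the claim, assume that $0$ is a vertex of $F$ and let $m$ be
  the model of the signed vertices of $F$.  By Lemma~\ref{lem:hives}, for
  an edge $e$ from $u$ to $v$,
  \[
    \varphi_e(b(v))-\varphi_e(b(u))=q(v)-q(u)-k(u,v)-\Pi(u,v).
  \]
  These numbers add up to zero around $F$.  So after adding integers we
  may assume that the hives of the two edges at each vertex $v$ take the
  same value at $b(v)$, and that this value is $0$ when $v=0$.  They then
  agree within distance $\rho/12$ of $b(v)$, where both describe the same
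  germ.  When $\rho$ is large compared with $w$, we obtain a single
  integer hive $\varphi$ on the $w$-neighborhood of the curve
  $C=\frac12\partial F$, equal to $\varphi_e$ within distance $w$ of
  $\frac12e$.

  We need two estimates, with constants $K_1$ and $w_0$ that depend only
  on $\cF$.  The first is $|\varphi-m|\le K_1$.  Indeed, translating a
  track from $0$ to a vertex $u$ of $F$ changes its model by an affine
  function with gradient $-u^\star$, and puts the centers of its two discs
  at $x/2+u^\star/2$, where $x$ runs over the endpoints.  Since
  $|u^\star|\operatorname{diam}F$ is bounded,
  Proposition~\ref{prop:tracks}(2) shows that $\varphi-m$ has bounded
  oscillation near each edge, and it vanishes at $0$.  The second is that
  the tiles of $T_e$ meeting $e$ lie over points within $w_0$ of
  $\frac12e$.  This follows from Remark~\ref{rem:stability}, because for
  the model $m_e$ of a track from $0$ to $v$ the map $z+\nabla m_e(z)$ has
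  a $1$-Lipschitz inverse and sends the segment from $0$ to $v/2$ onto the
  segment from $0$ to $v$.

  Next we make $\varphi$ strictly convex away from $C$.  For each edge $a$
  of $\Lb$ whose midpoint has distance between $w_0+L+5$ and $w-L-5$ from
  $C$, suppleness provides a modification $\varphi_a$ of $\varphi$ with
  positive slack at $a$.  Let $1/\delta$ be an absolute bound for the
  number of discs of radius $L$ about midpoints of edges that meet a pair
  of adjacent triangles, and put
  \[
    \varphi_1=\varphi+\delta\sum_a(\varphi_a-\varphi).
  \]
  On each pair of adjacent triangles this is a convex combination of
  hives.  So $\varphi_1$ is a hive, it has slack at least $\delta$ at each
  of the edges $a$, it equals $\varphi$ within $w_0+4$ of $C$, and
  $|\varphi_1-m|\le K_1+L$.

  Let $\psi\colon\C\to[0,1]$ equal $1$ within $w_0+L+10$ of $C$, vanish
  beyond $w-L-10$, and have Lipschitz constant $O(1/w)$.  Define
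  $\varphi_2=m+\psi(\varphi_1-m)$ on all of $\Lb$.  Where $\psi$ is not
  constant, the slacks of $\varphi_2$ are at least
  $\min(\delta,\frac14)-O((K_1+L)/w)$.  This is positive for large $w$, so
  $\varphi_2$ is a hive.

  Apply Theorem~\ref{thm:karzanov} to $\varphi_2$ on a lattice hexagon $H$
  that contains a large neighborhood of $\frac12F$.  The resulting integer
  hive has the same increments as $\varphi$ within $w_0+2$ of $C$, so its
  tiles include those of $T_e$ meeting $e$.  Extend it by $+\infty$
  outside $H$.  The set over a point of $\partial H$ is then convex and
  unbounded and misses $\partial F$, so it misses $F$.  Hence the tiles
  over the interior of $H$ cover $F$, as claimed.
\end{proof}

\section{Examples}\label{sec:examples}

It remains to produce symmetric families of guides.  The labels will come
from real-valued lifts of the phases of Lemma~\ref{lem:phases}.  Each
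construction is defined for \emph{generic} $\theta$, meaning outside a
countable union of lines, invariant under $\zeta$ and $\Lambda$, on which
ties occur.  We use without comment that a cut-and-project set whose window
is bounded with nonempty interior is uniformly discrete and relatively
dense, uniformly in the position of the window.

\begin{defn}[Scaffolding]
  Let $X_\theta=V_\theta(\Omega)$, where $\Omega$ is the open regular
  dodecagon with vertices $\zeta^j$, and let $D_\theta$ be the Delaunay
  tiling of $X_\theta$.  Its faces are convex polygons in finitely many
  translation classes, and each is determined by the part of $X_\theta$
  within a bounded distance.  Give a cell the frame $j$ if the average of
  $v^\star-\theta$ over its vertices lies in the sector
  $(-\zeta)^j\{0<\arg z<\frac\pi6\}$.  Then
  $D_{\theta+\mu^\star}=D_\theta+\mu$ and
  $D_{-\zeta\theta}=\zeta D_\theta$, including frames.
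\end{defn}

\begin{defn}[Lifts]
  Let $\tau$ be $1$ or $3+\sqrt3$.  A \emph{$\tau$-lift} is a family of
  functions $S_\theta\colon X_\theta\to\R$, each defined up to an additive
  constant, such that:
  \begin{enumerate}
  \item $S_\theta(\lambda)-s_{\tau^\star\theta}(\tau\lambda)$ is constant
    modulo $\Z$;
  \item the increments of $S_\theta$ along edges of $D_\theta$ are
    uniformly bounded;
  \item $S_{\theta+\mu^\star}(\lambda+\mu)=S_\theta(\lambda)$ and
    $S_{-\zeta\theta}(\zeta\lambda)=-S_\theta(\lambda)$, up to constants.
  \end{enumerate}
  Let $G_\theta$ be the tiling $\tau D_\theta$ with its frames and with
  the labels
  \[
    k(\tau u,\tau v)=S_\theta(v)-S_\theta(u)
      -\tfrac{\tau\tau^\star}{2\sqrt3}\ip{u^\star+v^\star-2\theta}{v-u}.
  \]
  By Lemma~\ref{lem:phases} this is a guide.  Its labels are bounded
  half-integers, so only finitely many orbits of decorated faces occur.
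  Moreover $G_{\theta+\mu^\star}=G_\theta+\tau\mu$ and
  $G_{-\zeta\theta}=\zeta G_\theta$.

  Given a bounded region $E$ and a closed disc $\Delta$ of parameters, a
  \emph{break set} is a compact set $Z$ such that the decorated faces of
  $G_\theta$ meeting $E$ are constant on the generic points of some
  neighborhood of each point of $\Delta\setminus Z$.
\end{defn}

\begin{lem}[From lifts to windows]\label{lem:lifts}
  Suppose that a $\tau$-lift has a break set of zero area for every $E$
  and $\Delta$.  Then for almost every $\theta$ the tiling
  $T_\theta=T(G_\theta)$ is twelvefold symmetric, and its vertices in each
  coset $c+\tau\Lambda$ are the points $\lambda$ of the coset with
  $\lambda^\star\in W_c$.  Here $W_c$ is a window, possibly empty, whose
  boundary lies in a similar copy of one of these break sets.
\end{lem}

\begin{proof}
  Let $\eta=\eps^N\tau$, so that $\eta\Lambda=\tau\Lambda$.  By
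  Theorem~\ref{thm:guides}, $T_{\theta+\mu^\star}=T_\theta+\eta\mu$ and
  $T_{-\zeta\theta}=\zeta T_\theta$.  For almost every $\theta$, each
  finite patch of $T_{-\zeta\theta}$ persists at all nearby generic
  parameters, and some of these have the form $\theta+\mu^\star$.  This
  proves symmetry.

  If $c$ is a vertex of $T_{\theta'}$, then $c-\eta v$ lies in a fixed
  finite subset of $\Lambda$ for some $v\in X_{\theta'}$, and so $\theta'$
  is bounded.  Choose a disc $\Delta$ containing all such $\theta'$ in its
  interior, away from its boundary, and a break set $Z$ for a region
  containing $\eps^{-N}c$.  Whether $c$ is a vertex is locally constant
  off $Z$.  Let $O_c$ be the closure of the open subset of
  $\Delta\setminus Z$ where it is one, so that $\partial O_c\subset Z$.
  For almost every $\theta$ no $\theta-\mu^\star$ lies in $Z$, and then
  $c+\eta\mu$ is a vertex of $T_\theta$ iff $\theta-\mu^\star\in O_c$.
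  Take $W_c=c^\star+\eta^\star(\theta-O_c)$.
\end{proof}

Both lifts use the six linear forms
\[
  a_j(x)=2\ip x{\zeta^j},\qquad t_j(\theta)=2\ip\theta{(-\zeta)^j},
  \qquad 0\le j\le5.
\]
For $\lambda\in\Lambda$ we have $a_j(\lambda)\in\cO$ and
$a_j(\lambda)^\star=t_j(\lambda^\star)$.  Replacing $(x,\theta)$ by
$(\zeta x,-\zeta\theta)$ replaces the pair $(a_j,t_j)$ by
$(a_{j-1},t_{j-1})$, where $(a_{-1},t_{-1})=(-a_5,-t_5)$.  When
$\tau=3+\sqrt3$ the phase splits into six one-dimensional pieces, and in
one dimension there is no obstruction to lifting.

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
  Let $\tau=3+\sqrt3$.  Then $\tau\tau^\star=6$, so $\tau\Lambda$ has
  index $36$ and
  \[
    s_{\tau^\star\theta}(\tau\lambda)\equiv
    \sqrt3\ip\lambda{\lambda^\star}-2\sqrt3\ip\theta\lambda\pmod\Z.
  \]
  For real $t$ and $a=x+y\sqrt3\in\cO$, with $x,y\in\Z$, define
  \[
    p_t(a)=\frac{aa^\star-2ta}{4\sqrt3}+\frac{xy}2.
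  \]
  Clearly $p_{-t}(-a)=p_t(a)$.  If $c=x'+y'\sqrt3$, then
  $p_{t+c^\star}(a+c)-p_t(a)$ is the integer $xy'$ plus a term that does
  not depend on $a$.

  Write $a_j=a_j(\lambda)=x_j+y_j\sqrt3$ and $t_j=t_j(\theta)$.  From the
  identity $\sum_j\ip z{\zeta^j}\ip w{\zeta^j}=3\ip zw$ we get
  \[
    \sum(-1)^ja_ja_j^\star=12\ip\lambda{\lambda^\star},\quad
    \sum(-1)^jt_ja_j=12\ip\theta\lambda,\quad
    \sum a_j^2=12|\lambda|^2.
  \]
  The last equation shows that $\sum x_jy_j$ is even.  Therefore
  $\sum(-1)^jp_{t_j}(a_j)$ is congruent to
  $s_{\tau^\star\theta}(\tau\lambda)$.

  The set $\Xi_t=\{a\in\cO:|a^\star-t|<2\}$ is discrete in $\R$.  Let
  $\tilde p_t$ be the function on it whose increment between consecutive
  points is the number in $(-\frac12,\frac12)$ congruent to the increment
  of $p_t$.  For $\lambda\in X_\theta$ we have $a_j\in\Xi_{t_j}$, and we
  put
  \[
    S_\theta(\lambda)=\sum_{j=0}^5(-1)^j\tilde p_{t_j}(a_j).
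  \]
  Property (1) was just verified.  Property (2) holds because an edge of
  $D_\theta$ spans boundedly many steps in each $\Xi_{t_j}$, and (3)
  follows from the symmetries of $p_t$, $a_j$ and $t_j$.

  For given $E$ and $\Delta$, only finitely many points of $\Lambda$ and
  $\cO$ are involved.  Each membership in $X_\theta$ or $\Xi_{t_j}$, each
  frame and each rounding changes across finitely many lines.  Away from
  these lines the labels are continuous, hence locally constant.  So there
  is a break set consisting of finitely many segments, and
  Lemma~\ref{lem:lifts} completes the proof.
\end{proof}

When $\tau=1$ no such finite rule can exist, by Theorem~\ref{thm:length}.
Instead we use one rule at every scale.  As in Robinson's tilings
\cite{Ro71}, different scales are carried by disjoint families of lines.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
  The coset $\cO'=\frac{1+\sqrt3}2+\cO$ is invariant under multiplication
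  by $-1$ and by $\eps$.  For $l\ge1$, the \emph{lines of level $l$} are
  the lines $\{x:a_j(x)=a\}$ with $a\in\cO'$ and
  \[
    \eps^{-l-1}<|a^\star-t_j(\theta)|<\eps^{-l}.
  \]
  They miss $\Lambda$, and no line has two levels.  In each direction the
  lines of all levels together form a uniformly discrete family.
  Rescaling by $\eps^l$ shows that the lines of level $l$ cut the plane
  into cells of diameter $O(\eps^l)$.

  For $\lambda\in X_\theta$ let $z_0(\lambda)=\lambda$.  For $l\ge1$ let
  $z_l(\lambda)$ be the point $z\in\Lambda$ that minimizes
  $|z^\star-\theta|$ among those within distance $\eps^l$ of the level $l$
  cell containing $\lambda$.  Rescaling again shows that this minimum is
  $O(\eps^{-l})$.  Let $d_l(\lambda)$ be the number in
  $(-\frac12,\frac12)$ congruent to
  $s_\theta(z_l(\lambda))-s_\theta(z_{l+1}(\lambda))$, and define
  \[
    S_\theta(v)-S_\theta(u)=\sum_{l\ge0}\bigl(d_l(v)-d_l(u)\bigr).
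  \]
  A term with $l\ge1$ vanishes unless a line of level $l$ or $l+1$
  separates $u$ from $v$.  So the sum is finite, and along an edge of
  $D_\theta$ it has boundedly many nonzero terms.  This gives (2).  Since
  $z_l(u)=z_l(v)$ for large $l$, the sum telescopes modulo $\Z$ to
  $s_\theta(v)-s_\theta(u)$, which is (1).  The lines and the points $z_l$
  are equivariant, so (3) follows from Lemma~\ref{lem:phases}.  Thus $S$
  is a $1$-lift.

  Now fix $E$ and $\Delta$.  The faces of $D_\theta$ meeting $E$, their
  frames, and the terms with $l=0$ change across finitely many segments,
  whose union we call $Z_0$.  Only finitely many pairs $(j,a)$ can give a
  line, of any level, that meets one of these faces, because both $a$ and
  $a^\star$ are bounded.  Let $Z_\infty$ be the union of the corresponding
  lines $t_j(\theta)=a^\star$ in the parameter plane, cut down to a
  bounded neighborhood of $\Delta$.

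  The terms with a given $l\ge1$ vanish unless $\theta$ is within
  $\eps^{-l}$ of $Z_\infty$, and this neighborhood is covered by
  $O(\eps^l)$ discs of radius $\eps^{-l}$.  As $\theta$ ranges over one
  such disc, the terms involve only those $a\in\cO'$ and $z\in\Lambda$
  that have size $O(\eps^l)$ and whose conjugates lie in fixed sets of
  diameter $O(\eps^{-l})$.  By rescaling, there are boundedly many of
  them.  Whether a line has level $l$ or $l+1$, and which of two points
  has the smaller value of $|z^\star-\theta|$, changes across at most four
  lines.  The number rounded to obtain $d_l$ is affine in $\theta$ with
  gradient $O(\eps^l)$, so it meets $\frac12+\Z$ along boundedly many
  lines in the disc.  These terms are therefore continuous off a set $Z_l$
  that consists of $O(\eps^l)$ segments of length $O(\eps^{-l})$, all
  within $O(\eps^{-l})$ of $Z_\infty$.

  Near a point outside $Z_\infty$ only finitely many levels contribute, so
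  the compact set $Z=Z_\infty\cup\bigcup_{l\ge0}Z_l$ is a break set.  The
  $\delta$-neighborhood of $Z_l$ has area $O(\delta)$ for each of the
  $O(\log(1/\delta))$ levels with $\eps^{-l}\ge\delta$.  The remaining
  levels all lie within $O(\delta)$ of $Z_\infty$.  Hence the
  $\delta$-neighborhood of $Z$ has area $O(\delta\log(1/\delta))$.
  Lemma~\ref{lem:lifts}, with $\tau=1$ and a single coset, gives the
  required tiling.  The boundary of its window separates the plane, so its
  dimension is exactly $1$.
\end{proof}

\section{Further questions}\label{sec:questions}

Two quantitative questions remain.  Theorem~\ref{thm:perimeter} shows that
for a window $W$ as in Theorem~\ref{thm:length} the area of the
$\delta$-neighborhood of $\partial W$ is not $O(\delta)$, while
Theorem~\ref{thm:dimension} achieves $O(\delta\log(1/\delta))$.  We do not
know whether the logarithm is necessary.  We have also not determined
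whether $36$ is the least index for which Theorem~\ref{thm:polygons} holds.
Passing to a sublattice enlarges the denominators in
Proposition~\ref{prop:half}, and a sharp form of that proposition would be
the natural way to decide this.

\end{document}
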